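# Green's functions and pointwise Gaussian bounds for parabolic systems without De Giorgi–Nash hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Kim constructed the Green's function of a parabolic system with a possibly nonlocal Robin condition, assuming that weak solutions are Hölder continuous. They proved a Gaussian bound under further assumptions of local boundedness and positivity. We treat all strongly parabolic systems with bounded measurable coefficients, on arbitrary open sets, without these assumptions. The Green's function exists for every pole outside a set of parabolic dimension less than $n$. It satisfies a pointwise Gaussian bound whose constant is a product $M(X)M^*(Y)$ of functions in $L^q_{\rm loc}$, with $q>2(n+2)/n$ and with norms independent of any regularity of the coefficients. The threshold $2(n+2)/n$ is sharp. The main step shows that every system behaves like a constant-coefficient system outside a Carleson family of cubes.

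## 1. Introduction

### Setting

Let $n\ge2$, $m\ge1$ and $N=mn$. Let $A:\mathbb R^{n+1}\to\mathbb R^{N\times N}$ be measurable, with
$$A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\lambda^{-1}|\xi|. \tag{1.1}$$
Put $\mathcal L=\partial_t-\operatorname{div}A\nabla$ and $\mathcal L^*=-\partial_t-\operatorname{div}A^T\nabla$.

Let $\Omega\subset\mathbb R^n$ be any open set, and let $V$ be a closed subspace with $H^1_0(\Omega;\mathbb R^m)\subset V\subset H^1(\Omega;\mathbb R^m)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Consider
$$\mathfrak a(t;u,v)=\int_\Omega A\nabla u\cdot\nabla v+\mathfrak b(t;u,v),\qquad u,v\in V.$$
The boundary form $\mathfrak b$ is bilinear, measurable in $t$, and bounded on $V\times V$ uniformly in $t$. It vanishes if $u$ or $v$ lies in $H_0^1$. We assume that, for some $\omega\in\mathbb R$,
$$\mathfrak a(t;u,u)\ge\lambda\|\nabla u\|^2-\omega\|u\|^2. \tag{1.2}$$
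By Lions' theorem, for $f\in L^2(\Omega)$ the problem
$$\tfrac{d}{dt}(u,\varphi)+\mathfrak a(t;u,\varphi)=0\quad(\varphi\in V) \tag{1.3}$$
has a unique solution $u(t)=U(t,s)f$ in $C([s,\infty);L^2)\cap L^2_{\rm loc}([s,\infty);V)$ with $u(s)=f$.

The Robin problem of Choi and Kim [CK] is the case $V=H^1$, $\mathfrak b=\langle\Theta(t)u,v\rangle$. Their hypothesis (H1) gives (1.2) with $\omega<0$, after decreasing $\lambda$.

Call the boundary condition *local* if $\chi V\subset V$ and $\mathfrak b(t;\chi u,v)=\mathfrak b(t;u,\chi v)$ for all bounded Lipschitz $\chi:\mathbb R^n\to\mathbb R$. Dirichlet, Neumann, mixed and matrix-valued pointwise Robin conditions are local. With $\delta(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$, set
$$d(x,y)=\begin{cases}|x-y|&\text{if the condition is local},\\ \min\{|x-y|,\ \delta(x)+\delta(y)\}&\text{otherwise}.\end{cases}$$

We write $X=(x,t)$ and $Y=(y,s)$. Open balls $Q_r(X)$ and the Hausdorff dimension $\dim_P$ refer to the metric $\max\{|x-y|_\infty,|t-s|^{1/2}\}$, so $\dim_P\mathbb R^{n+1}=n+2$. Put
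$$q_0=\frac{2(n+2)}n,\qquad [f]_O=\Big(\frac1{|O|}\int_O|f|^2\Big)^{1/2}.$$

### Previous results

On bounded extension domains, Choi and Kim construct the Green's function under (H1) and a hypothesis (H2), which is a uniform interior Hölder estimate for all weak solutions [CK, Theorem 3.1]. Their Gaussian bound [CK, Theorem 3.2] also needs (H3). This consists of an $L^2$–$L^\infty$ estimate up to the boundary, together with the condition that $\langle\Theta u,v\rangle\ge0$ whenever $u\cdot v\ge0$. The Dirichlet and Neumann theories [CDK, CK2] also assume Hölder estimates. Such estimates fail for general systems in every dimension $n\ge2$ [Mo].

The strongest related results known to me are the following.

- On $\mathbb R^n$, a Gaussian bound with a uniform constant is equivalent to local boundedness estimates for solutions (Hofmann–Kim [HK], Baadi [Ba]). For general systems, Auscher and Egert [AE] obtain propagators with $L^2$ off-diagonal estimates. Their pointwise bounds require local boundedness.
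- For symmetric *elliptic* systems with Dirichlet conditions, Conlon, Giunti and Otto [CGO] construct the Green's function for almost every pole. Their deterministic bounds are integrated in both variables; see also Barton [Bar]. On $\mathbb R^n$, Giunti and Otto [GO] show that the exceptional poles have zero $p$-capacity for some $p>2$. These papers allow a weaker, integral form of ellipticity.
- For nonlocal Robin conditions and scalar autonomous equations, Gaussian bounds are known under positivity assumptions [GMN]. Ultracontractivity is known for certain boundary operators without positivity [GM, Sc].

### New results

**Theorem 1.** Assume (1.1) and (1.2). There are $\varepsilon>0$ and $q>q_0$, depending only on $n,m,\lambda$, and a set $\Sigma\subset\Omega\times\mathbb R$ with $\dim_P\Sigma\le n-\varepsilon$, such that the following holds. There is a measurable $m\times m$ matrix function $G(X,Y)$, defined for $X,Y\in(\Omega\times\mathbb R)\setminus\Sigma$ and zero for $t\le s$, with these properties.

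**(a) Existence.** Let $Y\notin\Sigma$ and $v=G(\cdot,Y)e_k$. Then $v,\nabla v\in L^1_{\rm loc}(\Omega\times\mathbb R)$, and $v$ solves (1.3) for $t>s$. On bounded time intervals and outside any neighbourhood of $Y$, we have $v\in L^\infty_tL^2_x$ and $\nabla v\in L^2$. For every $\varphi\in C^1_c(\mathbb R;V)$ that is $C^1$ near $Y$,
$$\int_{\mathbb R}\big\{-(v,\varphi_t)+\mathfrak a(t;v,\varphi)\big\}\,dt=\varphi^k(Y). \tag{1.4}$$
The same holds for $G(X,\cdot)^T$ and the adjoint problem. For all $s<t$, $G(\cdot,t,\cdot,s)$ is the integral kernel of $U(t,s)$, which determines it almost everywhere. For bounded $f$ with bounded support, $\int G(X,Y)f(Y)\,dY$ solves the problem with source $f$.

**(b) Gaussian bound.** There are measurable functions $M,M^*$ with values in $[1,\infty]$ such that, for $t>s$ and $\kappa=\lambda^3/48$,
$$|G(X,Y)|\le \frac{C\,M(X)M^*(Y)}{\min\{t-s,1\}^{n/2}}\exp\Big(\omega(t-s)-\kappa\frac{d(x,y)^2}{t-s}\Big). \tag{1.5}$$

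**(c) Integrability.** There is a function $\Lambda$ on $\mathbb R^{n+1}$ with
$$M(X)+M^*(X)\le C\Lambda(X)\big(1+\delta(x)^{-1}\big)^{n/2},\qquad \sup_Z\int_{Q_1(Z)}\Lambda^q\le C.$$
In (b) and (c), $C$ depends only on $n,m,\lambda,\omega$.

**(d) Integrability up to the boundary.** Suppose that $\Omega$ is bounded and that there is a linear extension operator $\mathcal E:V\to H^1(\mathbb R^n)$, bounded in both the $L^2$ and $H^1$ norms. Suppose also that
$$\int_0^1\big|\{x\in\mathbb R^n:\operatorname{dist}(x,\partial\Omega)<r\}\big|\,\frac{dr}r<\infty. \tag{1.6}$$
Then $M,M^*$ are bounded in $L^2(\Omega\times(\tau,\tau+1))$, uniformly in $\tau$. For local boundary conditions the same holds in $L^{q_0}$. The bounds depend only on $n,m,\lambda,\omega,\Omega$ and the norms of $\mathfrak b$ and $\mathcal E$.

Condition (1.6) holds whenever $\partial\Omega$ has upper Minkowski dimension less than $n$. In particular, (d) applies to all bounded Lipschitz domains.

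Theorem 1 rests on the fact that every system satisfies a version of (H2), with the constant replaced by an integrable function. A *solution in a box* $O$ is a distributional solution with $u,\nabla u\in L^2(O)$. Its *precise value* $u(X)$ is the limit of its means over $Q_\rho(X)$ as $\rho\to0$.

**Theorem 2.** Assume (1.1) and let $0<\alpha<1$. There are $q_\alpha>\frac{2(n+2)}{n+2\alpha}$ and $C$, depending only on $n,m,\lambda,\alpha$, and a Borel function $\Lambda_\alpha\ge1$ with $\sup_Z\int_{Q_1(Z)}\Lambda_\alpha^{q_\alpha}\le C$, such that the following holds. If $\Lambda_\alpha(X)<\infty$ and $r\le1$, then every solution of $\mathcal Lu=0$ or $\mathcal L^*u=0$ in $Q_r(X)$ has a precise value at $X$, and
$$|u(X)|+\sup_{0<\rho\le r}(r/\rho)^\alpha[u-u(X)]_{Q_\rho(X)}\le\Lambda_\alpha(X)\,[u]_{Q_r(X)}. \tag{1.7}$$
For some $\alpha_0=\alpha_0(n,m,\lambda)$ one has $q_{\alpha_0}>q_0$.

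Freezing $A$ at its Lebesgue points would give a function that is finite almost everywhere, with no control on its size. The point of Theorem 2 is that the bound is uniform over all $A$.

**Corollary 3 (elliptic systems).** Let $A$ and $\mathfrak b$ be independent of $t$, and let $\omega<0$. Then $M,M^*$ are independent of $t$, and the Green's function $G_0(x,y)=\int_0^\infty G(x,t,y,0)\,dt$ of the elliptic problem satisfies, almost everywhere,
$$|G_0(x,y)|\le CM(x)M^*(y)\begin{cases}d(x,y)^{2-n},&n\ge3,\\ 1+\log^+(1/d(x,y)),&n=2.\end{cases}$$
If $n\ge3$, the boundary condition is local, and the hypotheses of (d) hold, then $M,M^*\in L^{2n/(n-2)}(\Omega)$.

Two features of Theorem 1 cannot be improved (Proposition 8). The threshold $q_0$ cannot be raised independently of $\lambda$. For nonlocal conditions, $d$ cannot be replaced by $|x-y|$, even for the heat equation. Under the hypotheses of [CK], the set $\Sigma$ is empty and their Gaussian bound is recovered; see the end of Section 5.

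To my knowledge, Theorem 2 and the pointwise bounds above are new even for $\Omega=\mathbb R^n$ or Dirichlet conditions, and even for time-independent coefficients.

**Sources of the methods.** The matrices in Section 3 are modelled on the subadditive quantities of stochastic homogenization [AKM]. We combine them with a packing argument of the kind used in quantitative differentiation, the Murat–Tartar div–curl argument, and the compactness method of Avellaneda and Lin [AL]. Lemmas 6 and 7 are parabolic relatives of a lemma of Bella, Giunti and Otto used in [CGO]. The use of higher integrability to shrink the exceptional set follows [GO]. Section 5 uses Davies' exponential weights [Da] and Grigor'yan's principle [Gr] that on-diagonal bounds at two points imply a Gaussian bound.

## 2. Preliminaries

A *parabolic cube* of side $\ell$ is the product of a cube of side $\ell$ and a time interval of length $\ell^2$. We use three standard estimates for solutions of $\mathcal Lu=0$, with constants depending only on $n,m,\lambda$.

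The first is Caccioppoli's inequality:
$$[\nabla u]_{Q_{r/2}}\le Cr^{-1}[u]_{Q_r}. \tag{2.1}$$
The second is Poincaré's inequality for solutions [St, Lemma 3]. If $O$ is a ball $Q_r$ or a parabolic cube of side $r$, and $(u)_O$ denotes the mean, then
$$[u-(u)_O]_O\le Cr[\nabla u]_O. \tag{2.2}$$
The third is higher integrability [GS]. There is $p=p(n,m,\lambda)\in(2,3]$ such that, for boxes $O'\Subset O$,
$$\|\nabla u\|_{L^p(O')}\le C_{O',O}\|u\|_{L^2(O)}. \tag{2.3}$$
Results for $\mathcal L^*$ follow by reversing time.

**Lemma 4.** Let $T$ be an operator between Hilbert spaces with $\|T\|\le C_1$, and let $K\ge1$. Suppose that for every $h\in(0,1]$ there is a closed subspace of codimension at most $C_1Kh^{-n-2}$ on which $T$ has norm at most $C_1h^{n+2}$. Then $\|T\|_{\rm HS}^2\le C(C_1)K$.

*Proof.* For $k\ge C_1K$, take $h^{n+2}=C_1K/k$. By min–max, the singular values satisfy $s_{k+1}\le C_1^2K/k$. The remaining singular values are at most $C_1$. Sum the squares. ∎

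## 3. Most cubes are good

For a parabolic cube $P$, let $P'$ and $P''$ be the concentric boxes obtained by multiplying all edges by $2/3$ and $5/6$ respectively. We take $P'$ closed. If $X\in P'$ and $\rho\le\ell(P)/12$, then $Q_\rho(X)\subset P''$. The children of $P$ are its $2^{n+2}$ parabolic subcubes of half the side. Let $\mathcal C_k(P)$ be the set of descendants of generation $k$.

Given $C_0$ and $0<\theta\le1/24$, call $P$ *good* if
$$[\nabla u]_{Q_{\theta\ell(P)}(X)}\le C_0[\nabla u]_P \tag{3.1}$$
for all $X\in P'$ and all solutions of $\mathcal Lu=0$ in $P$. Otherwise call $P$ *bad*.

**Proposition 5.** There is $C_0=C_0(n,m,\lambda)$ such that, for every $\theta\in(0,1/24]$ and every parabolic cube $P_0$,
$$\sum_{j\ge0}\ \sum_{P\in\mathcal C_j(P_0)\text{ bad}}|P|\le C(n,m,\lambda,\theta)\,|P_0|.$$

*Proof.* **Step 1: a subadditive matrix.** Let $H(P)$ be the space of gradients of solutions in $P$, with norm $[\cdot]_P$. By (2.2), it is a closed subspace of $L^2(P;\mathbb R^N)$.

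Define the $2N\times N$ matrix field $J$ by $JF=(F,AF)$. For $\xi\in\mathbb R^{2N}$, let $F_{P,\xi}$ be the orthogonal projection of $J^T\xi$ onto $H(P)$. Thus
$$\xi\cdot(JF)_P=(F_{P,\xi}\cdot F)_P\qquad(F\in H(P)). \tag{3.2}$$
Define a matrix $B(P)$ by $B(P)\xi=(JF_{P,\xi})_P$. By (3.2), $\eta\cdot B(P)\xi=(F_{P,\eta}\cdot F_{P,\xi})_P$. Hence $B(P)$ is symmetric, nonnegative and bounded by $C(n,m,\lambda)$. Also
$$|\xi\cdot(JF)_P|\le(\xi\cdot B(P)\xi)^{1/2}[F]_P\qquad(F\in H(P)). \tag{3.3}$$

Write $\mathbb E$ for the average over $S\in\mathcal C_k(P)$. The restriction of $F_{P,\xi}$ to $S$ belongs to $H(S)$. So (3.2) gives $\mathbb E(F_{S,\xi}\cdot F_{P,\xi})_S=\xi\cdot B(P)\xi$. Expanding the square,
$$\mathbb E\,[F_{S,\xi}-F_{P,\xi}]_S^2=\xi\cdot\big(\mathbb EB(S)-B(P)\big)\xi. \tag{3.4}$$
In particular, $\mathbb EB(S)-B(P)$ is nonnegative. The trace of a product of two nonnegative symmetric matrices is nonnegative. Therefore, in the Frobenius norm,
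$$D_k(P):=\mathbb E|B(S)-B(P)|^2\le\mathbb E|B(S)|^2-|B(P)|^2.$$
Multiply by $|P|$ and sum. The right side telescopes, giving
$$\sum_{j\ge0}\sum_{P\in\mathcal C_j(P_0)}|P|\,D_k(P)\le Ck|P_0|.$$
It therefore suffices to find $k=k(n,m,\lambda,\theta)$ such that $D_k(P)\le1/k$ implies that $P$ is good.

Suppose there is no such $k$. After rescaling, there are coefficients $A_k$ satisfying (1.1) for which the unit cube $P$ is bad and $D_k(P)\le1/k$. Denote the associated objects by $J_k$, $B_k$ and $F^k_{P,\xi}$. Along a subsequence, $B_k(P)\to B$. Then also $\mathbb E|B_k(S)-B|^2\to0$. Let $W$ be the range of $B$.

**Step 2: weak limits.** Let $u_k$ be any solutions in $P$ for the coefficients $A_k$, with mean zero and $[\nabla u_k]_P$ bounded. By (2.2) and the Aubin–Lions lemma, along a subsequence,
$$u_k\to u,\qquad J_k\nabla u_k\rightharpoonup(\nabla u,w)\quad\text{in }L^2(P),\qquad \partial_tu=\operatorname{div}w.$$
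For $0\le\phi\in C_c^\infty(P)$, the energy identities for $u_k$ and $u$ give
$$\int\phi\,A_k\nabla u_k\cdot\nabla u_k=\int\tfrac12|u_k|^2\phi_t-A_k\nabla u_k\cdot(u_k\otimes\nabla\phi)\ \longrightarrow\ \int\phi\,w\cdot\nabla u.$$
By (1.1) and weak lower semicontinuity, with $c=\lambda/(1+\lambda^{-2})$,
$$w\cdot\nabla u\ge c\,(|\nabla u|^2+|w|^2)\quad\text{a.e.} \tag{3.5}$$
Note also that $J_k\nabla u_k$ has the same weak limit as its piecewise means on $\mathcal C_k(P)$, because the mesh tends to zero.

**Step 3: every limit solves a constant-coefficient system.** First take $\nabla u_k=F^k_{P,\xi}$. Then
$$(J_k\nabla u_k)_S=B_k(S)\xi+\big(J_k(F^k_{P,\xi}-F^k_{S,\xi})\big)_S.$$
By (3.4), these piecewise means converge in $L^2$ to the constant $B\xi$. Since $\xi$ is arbitrary, (3.5) gives
$$z_1\cdot z_2\ge c\,(|z_1|^2+|z_2|^2)\qquad\text{for all }(z_1,z_2)\in W.$$
So $W$ is the graph of a linear map $A_0$ on a subspace $W_1\subset\mathbb R^N$, with $z\cdot A_0z\ge c|z|^2$ and $|A_0z|\le c^{-1}|z|$.

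Extend $A_0$ by setting $\bar A(z+z')=A_0z+c^{-3}z'$ for $z\in W_1$ and $z'\perp W_1$. Young's inequality gives $\bar A\zeta\cdot\zeta\ge\frac c2|\zeta|^2$ on $\mathbb R^N$. Thus $\bar A$ is bounded and elliptic, with constants depending only on $\lambda$.

Now take any sequence as in Step 2. For $\xi\in\ker B$, (3.3) gives
$$\mathbb E|\xi\cdot(J_k\nabla u_k)_S|\le(\xi\cdot\mathbb EB_k(S)\xi)^{1/2}[\nabla u_k]_P\to0.$$
Hence $(\nabla u,w)\in(\ker B)^\perp=W$ almost everywhere. It follows that $\partial_tu=\operatorname{div}\bar A\nabla u$.

**Step 4: contradiction.** Choose $X_k\in P'$ and mean-zero solutions $u_k$ that violate (3.1), with $[\nabla u_k]_P=1$. Let $u$ be a limit as in Step 2. Interior regularity for constant-coefficient systems gives $|\nabla u|+|u_t|\le C(n,m,\lambda)$ on $P''$. By (2.1) and strong convergence,
$$\limsup_k\,[\nabla u_k]_{Q_\theta(X_k)}\le C\theta^{-1}\limsup_k\,[u_k-u(X_k)]_{Q_{2\theta}(X_k)}\le C_2(n,m,\lambda).$$
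The constant $C_2$ does not depend on $\theta$ or $C_0$. Taking $C_0=C_2+1$ gives a contradiction. ∎

## 4. Pointwise estimates

Fix an orthonormal basis $(F_i)$ of $H(P)$ and put $g_P=(\sum_i|F_i|^2)^{1/2}$. By Cauchy–Schwarz, every solution in $P$ satisfies
$$|\nabla u|\le g_P\,[\nabla u]_P\quad\text{a.e. in }P. \tag{4.1}$$

**Lemma 6.** For every parabolic cube $P$, $\ \int_{P''}g_P^p\le C(n,m,\lambda)|P|$.

*Proof.* We may assume that $P$ is the unit cube. Fix boxes $P''\Subset O_0\Subset\dots\Subset O_{n+2}=P$. For small $h$, consider the at most $Ch^{-n-2}$ cubes of a parabolic grid of side $h$ that meet $O_{l-1}$. If a solution $u$ has mean zero on each of them, then (2.2) and (2.1) give
$$\|u\|_{L^2(O_{l-1})}\le Ch\|u\|_{L^2(O_l)}.$$
For $h$ bounded below, this holds without any condition. Impose these conditions for $l=1,\dots,n+2$. Lemma 4 then applies, with $K=1$, to the map $\nabla u\mapsto(u-(u)_P)|_{O_0}$ from $H(P)$ to $L^2(O_0)$.

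Write $F_i=\nabla u_i$ with $(u_i)_P=0$. Minkowski's inequality and (2.3) give
$$\|g_P\|_{L^p(P'')}^2\le\sum_i\|F_i\|_{L^p(P'')}^2\le C\sum_i\|u_i\|_{L^2(O_0)}^2\le C.\qquad∎$$

For $X\in P'$ and $\ell=\ell(P)$, define
$$\mathcal M_P(X)=\sup_{0<\rho\le\ell/12}(\rho/\ell)^{1-\alpha}[g_P]_{Q_\rho(X)}.$$
We claim that
$$\int_{P'}\mathcal M_P^q\le C|P|\qquad\text{if }p\le q<\infty\text{ and }(n+2)\Big(\frac1p-\frac1q\Big)<1-\alpha. \tag{4.2}$$
Take $\ell=1$. Young's convolution inequality, applied to $g_P^21_{P''}\in L^{p/2}$, bounds the $L^q(P')$ norm of $X\mapsto[g_P]_{Q_\rho(X)}$ by $C\rho^{-(n+2)(1/p-1/q)}$. Multiplying by $\rho^{1-\alpha}$ and summing over $\rho=2^{-j}/12$ proves (4.2).

Since $p>2$, (4.2) holds for some $q_\alpha>2(n+2)/(n+2\alpha)$. For
$$\alpha_0=\tfrac12-\tfrac1p,$$
it holds for some $q_{\alpha_0}>q_0$.

### Proof of Theorem 2

Let $\mathcal D$ consist of the standard dyadic parabolic cubes of side at most $1$, together with their translates by the vectors in $\{0,\frac13\}^{n+1}$. The sets $2^{-j}\mathbb Z$ and $\frac13+2^{-j}\mathbb Z$ are at distance $2^{-j}/3$. Hence, for each $X$ and $j\ge0$, some $P\in\mathcal D$ of side $2^{-j}$ has $X\in P'$. This cube lies in $Q_{2^{-j}}(X)$ and has $2^{-n-1}$ times its volume.

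Choose $\theta\le1/24$, a power of $2$, so that $2^{(n+1)/2}C_0\le\theta^{\alpha-1}$. Set
$$\Lambda'(X)=1+\sup\{\mathcal M_P(X):P\in\mathcal D\text{ bad},\ X\in P'\},$$
with $\sup\emptyset=0$. By (4.2) and Proposition 5,
$$\int_{Q_1(Z)}(\Lambda')^{q_\alpha}\le C+C\sum_{P\text{ bad},\ P\cap Q_1(Z)\ne\emptyset}|P|\le C. \tag{4.3}$$

Let $u$ solve $\mathcal Lu=0$ in $Q_r(X)$. For $\theta^j\le r$, put $E_j=[\nabla u]_{Q_{\theta^j}(X)}$, and choose $P_j\in\mathcal D$ of side $\theta^j$ with $X\in P_j'$. There are two cases.

- If $P_l$ is good, then $E_{l+1}\le\theta^{\alpha-1}E_l$.
- If $P_l$ is bad, then (4.1) gives $E_j\le C\Lambda'(X)\theta^{(\alpha-1)(j-l)}E_l$ for *all* $j>l$.

Start at the largest scale $\theta^i\le r/2$. Use the first estimate until the first bad cube is reached, and then use the second estimate once. Comparing intermediate radii with powers of $\theta$, we obtain
$$[\nabla u]_{Q_\rho(X)}\le C\Lambda'(X)(r/\rho)^{1-\alpha}[\nabla u]_{Q_{r/2}(X)}\qquad(\rho\le r/2). \tag{4.4}$$
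By (2.2) and (2.1),
$$[u-(u)_{Q_\rho(X)}]_{Q_\rho(X)}\le C\Lambda'(X)(\rho/r)^\alpha[u]_{Q_r(X)}.$$
Summing over dyadic radii shows that the means converge, and gives (1.7) with the function $C\Lambda'$. Let $\Lambda_\alpha$ be the maximum of this function and the corresponding one for $\mathcal L^*$. ∎

### The exceptional set

From now on $\alpha=\alpha_0$, $\Lambda=\Lambda_{\alpha_0}$, $q=q_{\alpha_0}$ and $\sigma=1-\alpha_0/2<1$.

Call $X$ *regular* if there are $C_X,r_X>0$ with the following property. For $r\le r_X$, every solution of $\mathcal Lu=0$ or $\mathcal L^*u=0$ in $Q_r(X)$ has a precise value at $X$, and
$$|u(X)|\le C_Xr^{-\sigma}[u]_{Q_r(X)}. \tag{4.5}$$
Let $\Sigma$ be the set of points of $\Omega\times\mathbb R$ that are not regular. We show that $\dim_P\Sigma\le n-\varepsilon$, where $\varepsilon=p/2-1$.

By Lemma 6, the function
$$\Phi=\sum_{P\in\mathcal D}\ell(P)^{p\alpha_0/2}g_P^p1_{P''}$$
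is locally integrable. Put $\gamma=p(1-\alpha_0)=2+\varepsilon$. By the Vitali covering lemma, the set where $\limsup_{\rho\to0}\rho^\gamma(\Phi)_{Q_\rho(X)}=\infty$ has zero $(n+2-\gamma)$-dimensional parabolic Hausdorff measure.

At any other point, $(\Phi)_{Q_\rho(X)}\le C_X\rho^{-\gamma}$ for $\rho\le1$. Hölder's inequality then gives $\mathcal M_P(X)\le C_X^{1/p}\ell(P)^{-\sigma}$ whenever $X\in P'$. Choose such a $P$ with $r/4<\ell(P)\le r/2$. By (4.1), estimate (4.4) holds with $C_X^{1/p}r^{-\sigma}$ in place of $\Lambda'(X)$, and (4.5) follows as before. The same argument applies to $\mathcal L^*$. This proves the dimension bound.

In particular, every time slice of $\Sigma$ is a null set in $\mathbb R^n$.

## 5. Proof of Theorem 1(a)–(c)

### Weighted energy estimates

Call $\chi:\mathbb R^n\to\mathbb R$ *admissible with constant $L$* if it is bounded and $|\chi(x)-\chi(y)|\le Ld(x,y)$. Then $|\nabla\chi|\le L$, and
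$$\chi V\subset V,\qquad\mathfrak b(t;\chi u,v)=\mathfrak b(t;u,\chi v).$$
In the local case this is the definition. Otherwise $\chi$ equals a constant $c$ outside $\Omega$. Then $(\chi-c)u\in H_0^1$, and both sides equal $c\,\mathfrak b(t;u,v)$.

For $w=\chi u$ and $Z=u\otimes\nabla\chi$ we have $A\nabla u\cdot\nabla(\chi^2u)=A(\nabla w-Z)\cdot(\nabla w+Z)$. Test (1.3) with $\chi^2u$, and use (1.2) and Young's inequality. With $\nu=3\lambda^{-3}$, this gives
$$\frac12\frac d{dt}\|\chi u\|^2+\frac\lambda2\|\nabla(\chi u)\|^2\le\omega\|\chi u\|^2+\nu\big\||\nabla\chi|\,u\big\|^2. \tag{5.1}$$
Hence, for $\psi$ admissible with constant $L$,
$$\|e^\psi U(t,s)f\|\le e^{(\omega+\nu L^2)(t-s)}\|e^\psi f\|. \tag{5.2}$$
The same estimates hold for the adjoint problem.

### Construction of $G$

Let $X\notin\Sigma$. We may assume $r_X\le r_0(x):=\min\{1,\delta(x)/\sqrt n\}$. For $s<t$, (4.5) shows that the precise value of $U(\cdot,s)f$ at $X$ is a bounded linear function of $f$. So there is a matrix function $\Gamma_X(s)\in L^2(\Omega)$ with
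$$(U(\cdot,s)f)(X)=\int_\Omega\Gamma_X(z,s)f(z)\,dz.$$
Since $U(\cdot,s)=U(\cdot,\tau)U(\tau,s)$ after time $\tau$, the rows of $\Gamma_X$ solve the adjoint problem for $s<t$.

Let $\psi$ be admissible with constant $L$ and $\psi(x)=0$. Then $|\psi|\le\sqrt nLr$ on $Q_r(X)$. Combining (4.5) with (5.2) for $-\psi$, and using duality, we get
$$\|e^\psi\Gamma_X(t-r^2)\|\le CC_X\,r^{-n/2-\sigma}e^{CL^2r^2}\qquad(r\le r_X). \tag{5.3}$$

In the same way, for $Y\notin\Sigma$ and $\tau>s$, define $\Gamma_Y^*(\tau)$ by
$$(U(\tau,\cdot)^*f)(Y)=\int_\Omega\Gamma_Y^*(z,\tau)^Tf(z)\,dz.$$
Its columns solve (1.3) for $\tau>s$, and it satisfies the analogue of (5.3). For $s<t$, set
$$G(X,Y)=\int_\Omega\Gamma_X(z,\tau)\Gamma_Y^*(z,\tau)\,dz,\qquad s<\tau<t. \tag{5.4}$$
This is both the precise value of $\Gamma_Y^*$ at $X$ and the precise value of $\Gamma_X$ at $Y$. In particular it is independent of $\tau$. It is measurable, being an iterated limit of averages of the propagator.

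Solutions are continuous in time with values in $L^2$, and the time slices of $\Sigma$ are null. So on every time slice, precise values agree almost everywhere with the $L^2$ values. Thus
$$G(\cdot,t,Y)=\Gamma_Y^*(t),\qquad G(X,\cdot,s)=\Gamma_X(s)\qquad\text{a.e.},$$
and $G(\cdot,t,\cdot,s)$ is the kernel of $U(t,s)$.

### Behaviour at the pole

Fix $Y\notin\Sigma$, and put $v=\Gamma_Y^*e_k$ and $\rho_0=\min\{1,\delta(y)\}$. Constants in this subsection may depend on $Y$.

The function $\psi=r^{-1}\min\{|\cdot-y|,\rho_0\}=r^{-1}\min\{d(\cdot,y),\rho_0\}$ is admissible with constant $1/r$. For small $r$ and $I_r=[s+r^2,s+4r^2]$, (5.3) and (5.1) give
$$\sup_{I_r}\|e^\psi v\|^2+\int_{I_r}\|e^\psi\nabla v\|^2\le Cr^{-n-2\sigma}.$$
Outside a fixed ball around $y$, the energy of $v$ on $I_r$ therefore decays faster than any power of $r$. In $B=B_{\rho_0}(y)$, Cauchy–Schwarz gives
$$\int_{I_r}\int_B|\nabla v|+\sup_{I_r}\int_B(r+|x-y|)|v|\le Cr^{1-\sigma}. \tag{5.5}$$
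Since $\sigma<1$, summing over dyadic $r$ proves the integrability statements in (a).

Choose $\zeta\in C_c^\infty(B)$ equal to $1$ on $B_{\rho_0/2}(y)$. Since $\mathfrak b(t;v,\varphi)=\mathfrak b(t;(1-\zeta)v,\varphi)$, the integral in (1.4) converges absolutely. Its part over $(\tau,\infty)$ equals $(v(\tau),\varphi(\tau))$.

Put $\tau=s+r^2$, $c=\varphi(Y)$ and $w=U(\tau,\cdot)^*(\zeta c)$. By (5.5) and the decay away from $y$,
$$(v(\tau),\varphi(\tau))=(v(\tau),\zeta c)+O(r^{1-\sigma})=w^k(Y)+O(r^{1-\sigma}).$$
In $B_{\rho_0/2}(y)$, the function $w-c$ solves $\mathcal L^*(w-c)=0$ and vanishes at time $\tau$. Let $I=(s-r^2,\tau)$. For fixed balls $B'\Subset B''\subset B_{\rho_0/2}(y)$, the energy inequality with a spatial cutoff gives
$$\|w-c\|_{L^2(B'\times I)}\le Cr\|w-c\|_{L^2(B''\times I)}.$$
Iterating $n+3$ times gives $\|w-c\|_{L^2(Q_r(Y))}=O(r^{n+3})$. By (4.5), $w(Y)\to c$ as $r\to0$. This proves (1.4).

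The adjoint statements are symmetric. They show that $\int G(X,Y)f(Y)\,dY$ converges absolutely for $X\notin\Sigma$, when $f$ is bounded with bounded support. By Fubini's theorem it equals the Duhamel integral $\int_{-\infty}^tU(t,s)f(s)\,ds$ almost everywhere. This proves (a).

### The Gaussian bound

Define
$$M(X)=1+\sup_{0<r\le1}r^{n/2}\|\Gamma_X(t-r^2)\|,\qquad M^*(Y)=1+\sup_{0<r\le1}r^{n/2}\|\Gamma_Y^*(s+r^2)\|.$$
For $r\le r_0(x)$, Theorem 2 gives $\|\Gamma_X(t-r^2)\|\le C\Lambda(X)r^{-n/2}$. For $r_0(x)<r\le1$, (5.2) gives $\|\Gamma_X(t-r^2)\|\le C\|\Gamma_X(t-r_0(x)^2)\|$. The same holds for $\Gamma^*$. This proves (c).

Let $M(X)<\infty$, and let $\psi$ be admissible with constant $L$ and $\psi(x)=0$. For $r\le1$, put
$$r_j=2^{-j}r,\qquad W_j=\|e^{2^j\psi}\Gamma_X(t-r_j^2)\|.$$
By Cauchy–Schwarz and (5.2),
$$W_j^2\le\|\Gamma_X(t-r_j^2)\|\,\|e^{2^{j+1}\psi}\Gamma_X(t-r_j^2)\|\le M(X)r^{-n/2}2^{jn/2}e^{|\omega|+4\nu L^2r^2}\,W_{j+1}.$$
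By (5.3), $W_j=O(2^{j(n/2+\sigma)})$, so $\limsup_jW_j^{2^{-j}}\le1$. Iterating the inequality therefore gives $W_0\le CM(X)r^{-n/2}e^{4\nu L^2r^2}$. Using (5.2) for longer times, we obtain, for all $\tau<t$,
$$\|e^\psi\Gamma_X(\tau)\|\le\frac{CM(X)}{\min\{t-\tau,1\}^{n/4}}\,e^{(\omega+4\nu L^2)(t-\tau)}. \tag{5.6}$$
The same estimate holds for $\Gamma_Y^*$.

Take $\tau=(s+t)/2$ and $\psi=L\min\{d(\cdot,y),d(x,y)\}$. By (5.4),
$$|G(X,Y)|\le e^{-Ld(x,y)}\|e^{\psi(x)-\psi}\Gamma_X(\tau)\|\,\|e^\psi\Gamma_Y^*(\tau)\|.$$
Apply (5.6) to both factors and choose $L=d(x,y)/(8\nu(t-s))$. This gives (1.5) with $\kappa=1/(16\nu)=\lambda^3/48$. ∎

**Relation to [CK].** Under (H2), every point of $\Omega\times\mathbb R$ is regular, so $\Sigma=\emptyset$. The $L^2$–$L^\infty$ estimate in (H3) gives $M,M^*\le C$ directly from their definition. Then (1.5) holds with a uniform constant, without the positivity condition. If the positivity condition also holds, then $\mathfrak b(t;u,\chi^2u)\ge0$ and $\mathfrak b(t;\chi^2u,u)\ge0$. So (5.1) and its adjoint hold with $\omega=0$ for every bounded Lipschitz $\chi$. The proof above then gives the Euclidean bound of [CK, Theorem 3.2].

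## 6. Proof of Theorem 1(d) and Corollary 3

Fix $z\in\partial\Omega$, $0<\rho\le1/2$ and $s\in\mathbb R$. For $0\le l\le2n+5$, put
$$\Omega_l=\{x\in\Omega:d(x,z)<(4n+l)\rho\},\qquad I_l=\Big(s+\frac{\rho^2}{l+1},\,s+2\rho^2\Big),\qquad Z_l=\Omega_l\times I_l.$$
In the nonlocal case, $\Omega_l$ is the whole boundary layer $\{x\in\Omega:\delta(x)<(4n+l)\rho\}$.

Let $0\le\chi_l\le1$ be admissible with constant $1/\rho$, equal to $1$ on $\Omega_l$ and to $0$ on $\Omega\setminus\Omega_{l+1}$. Let $K$ be the number of cubes in the spatial grid of side $\rho$ that meet $\Omega_{2n+5}$.

**Lemma 7.** Let $(f_i)$ be an orthonormal basis of $L^2(\Omega;\mathbb R^m)$, and let $u_i=U(\cdot,s)f_i$. Then
$$\sum_i\Big(\sup_{I_0}\|\chi_0u_i\|^2+\int_{I_0}\|\chi_0u_i\|_{H^1}^2\Big)\le CK.$$

*Proof.* For $u=U(\cdot,s)f$, inequality (5.1) with a time cutoff gives
$$\sup_{I_l}\|\chi_lu\|^2+\int_{I_l}\|\chi_lu\|_{H^1}^2\le C\rho^{-2}\|u\|_{L^2(Z_{l+1})}^2. \tag{6.1}$$

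Let $V_0=\{\varphi\in V:\varphi=0\text{ a.e. outside }\Omega_{2n+5}\}$, with norm given by $\|\varphi\|_{V_0}^2=\|\varphi\|^2+\rho^2\|\nabla\varphi\|^2$. Given $h\in(0,1]$, subdivide the $K$ grid cubes into at most $CKh^{-n}$ cubes of side at most $ch\rho$, with $c$ small. If $\mathcal E\varphi$ has mean zero on each of them, Poincaré's inequality gives $\|\varphi\|^2\le\frac12h^2\|\varphi\|_{V_0}^2$.

Hence $V_0$ embeds compactly in $L^2$. It has an orthogonal basis $(\varphi_j)$ that is orthonormal in $L^2$. By min–max, at most $CKh^{-n}$ of the numbers $\mu_j=\|\varphi_j\|_{V_0}^2$ satisfy $\mu_j\le h^{-2}$.

Fix $l\le2n+3$, and put
$$c_j(t)=(\chi_lu(t),\varphi_j),\qquad e(t)^2=\int_{\Omega_{l+1}}|u|^2+\rho^2|\nabla u|^2.$$
By (6.1), $\int_{I_l}e^2\le C\|u\|_{L^2(Z_{l+2})}^2$. Since $\mathfrak b(t;u,\chi_l\varphi)=\mathfrak b(t;\chi_lu,\varphi)$, we have
$$|\mathfrak a(t;u,\chi_l\varphi)|\le C\rho^{-2}e(t)\|\varphi\|_{V_0}\qquad(\varphi\in V_0).$$
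Also $c_j'=-\mathfrak a(t;u,\chi_l\varphi_j)$. Therefore
$$\sum_j\mu_jc_j^2\le Ce^2,\qquad\sum_j\mu_j^{-1}|c_j'|^2\le C\rho^{-4}e^2.$$

Split $I_l$ into $\lceil h^{-2}\rceil$ equal intervals. Require each $c_j$ with $\mu_j\le h^{-2}$ to have mean zero on each interval. These are at most $CKh^{-n-2}$ continuous linear conditions on $f$. Under them, Poincaré's inequality in time gives
$$\|u\|_{L^2(Z_l)}^2\le\int_{I_l}\Big(h^2\sum_{\mu_j>h^{-2}}\mu_jc_j^2+Ch^4\rho^4\sum_{\mu_j\le h^{-2}}|c_j'|^2\Big)\le Ch^2\|u\|_{L^2(Z_{l+2})}^2.$$
Use this for $l=1,3,\dots,2n+3$, together with $\|u\|_{L^2(Z_{2n+5})}\le C\rho\|f\|$. Lemma 4 gives $\sum_i\rho^{-2}\|u_i\|_{L^2(Z_1)}^2\le CK$. Now apply (6.1) with $l=0$. ∎

### Proof of (d)

For $\rho=2^{-j}$ with $j\ge1$, set
$$m_j(X)=1_{\{\delta(x)<4\sqrt n\rho\}}\sup_{2\rho\le r<4\rho}r^{n/2}\|\Gamma_X(t-r^2)\|.$$
The radii $r\le r_0(x)$ are controlled by Theorem 2, so
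$$M\le C\Lambda+\sup_jm_j. \tag{6.2}$$

If $t\in I_0$ and $r\ge2\rho$, then $t-r^2<s$. By (5.2) and Parseval's identity,
$$m_j(X)^2\le C\rho^n\|\Gamma_X(s)\|^2=C\rho^n\sum_i|u_i(X)|^2. \tag{6.3}$$
The extension operator and the Gagliardo–Nirenberg inequality give
$$\|w\|_{L^{q_0}(\Omega\times I_0)}^2\le C\Big(\sup_{I_0}\|w\|^2+\int_{I_0}\|w\|_{H^1}^2\Big)$$
for $V$-valued $w$. So (6.3), Minkowski's inequality and Lemma 7 yield
$$\int_{Z_0}m_j^2\le C\rho^{n+2}K,\qquad\int_{Z_0}m_j^{q_0}\le C\rho^{n+2}K^{q_0/2}. \tag{6.4}$$

Let $N_j$ be the size of a maximal $\rho$-separated subset of $\partial\Omega$. By (1.6), $\sum_j2^{-jn}N_j<\infty$. Up to a null set, a unit time interval is covered by $C\rho^{-2}$ intervals of the form $I_0$.

- In the nonlocal case, a single set $\Omega_0$ covers $\{\delta<4\sqrt n\rho\}\cap\Omega$, and $K\le CN_j$. The first bound in (6.4) gives $\int_\tau^{\tau+1}\int_\Omega m_j^2\le C2^{-jn}N_j$.
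- In the local case, $N_j$ sets $\Omega_0$ cover this layer, and each has $K\le C$. The second bound gives $\int_\tau^{\tau+1}\int_\Omega m_j^{q_0}\le C2^{-jn}N_j$.

Sum over $j$ and use (6.2). The argument for $M^*$ is the same. ∎

### Proof of Corollary 3

By translation invariance, $M$, $M^*$ and $m_j$ do not depend on $t$. Since $\omega<0$, the solution operator of the elliptic problem is $\int_0^\infty U(t,0)\,dt$. By (a) and exponential decay, it has kernel $G_0$ on bounded data with bounded support. Integrating (1.5) in time gives the stated bounds.

For the last claim, put $2^*=2n/(n-2)$. When $A$ is independent of $t$, the derivative $u_t$ of a solution is again a solution, and $\|u_t\|_{L^2(O')}\le C\|u\|_{L^2(O)}$ for $O'\Subset O$ [Ki, Lemma 4.1]. Applying (2.3) to $u$ and $u_t$ gives, on the box $P''$ of Lemma 6,
$$\big\|\sup_t|\nabla u|\big\|_{L^p_x}\le C\|u\|_{L^2(O_0)}.$$
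The proof of that lemma then bounds $g_P$ on $P''$ by an $L^p$ function of $x$ alone, with controlled norm. Consequently (4.2) holds with $n$ in place of $n+2$. Since $n(1/p-1/2^*)=1-n\alpha_0<1-\alpha_0$, the argument for (4.3) gives $\sup_Z\int_{Q_1(Z)}\Lambda^{2^*}\le C$.

For the boundary terms, average (6.3) over $t\in I_0$. Sobolev's inequality and Lemma 7, with $K\le C$, give
$$\|m_j\|_{L^{2^*}(\Omega_0)}^2\le C\rho^{n-2}\sum_i\int_{I_0}\|\chi_0u_i\|_{H^1}^2\le C\rho^{n-2}.$$
Thus $\int_\Omega m_j^{2^*}\le C2^{-jn}N_j$, and (6.2) finishes the proof. ∎

## 7. Sharpness

**Proposition 8.** Let $n\ge2$.

1. For each $\tilde q>q_0$ there is a system with $m=2$ on $\Omega=\mathbb R^n$ for which (1.5) fails for every $\kappa>0$, every $M\in L^{\tilde q}_{\rm loc}$, and every $M^*$ with $\sup_Z\int_{Q_1(Z)}M^*<\infty$.
2. Consider the heat equation in the unit ball with $V=H^1$ and $\mathfrak b(u,v)=\int_{\partial\Omega}u\int_{\partial\Omega}v$. This problem satisfies (H1) and (H2) of [CK]. The bound (1.5) with $|x-y|$ in place of $d(x,y)$ fails for every $\kappa>0$ and all $M,M^*\in L^2_{\rm loc}(\Omega\times\mathbb R)$.

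*Proof.* (1) Choose $\mu$ with $(n+2)/\tilde q\le\mu<n/2$. Mooney [Mo, Theorem 2.1 and its proof] constructs a complex uniformly parabolic equation, hence a system with $m=2$, that has a solution on $\mathbb R^n\times(-\infty,0)$ with
$$|u(x,t)|=|t|^{-\mu/2}\,|w(x/\sqrt{|t|})|.$$
Here $w$ is bounded and not identically zero. Since $\mu\tilde q\ge n+2$, $u$ is not in $L^{\tilde q}$ near the origin. Extend the coefficients by the identity for $t\ge0$.

Let $-1<s<-\frac12$ and $-\frac14<t<0$. On $\mathbb R^n\times[s,t]$, $u$ is bounded and $\nabla u$ is uniformly locally square integrable. So (5.1) with $\chi=e^{-|x|}$ applies to $u-U(\cdot,s)(1_{B_k}u(s))$, and shows that this difference tends to zero in $L^2_{\rm loc}$ as $k\to\infty$. Hence
$$|u(X)|\le\int|G(X,y,s)|\,|u(y,s)|\,dy\quad\text{a.e.}$$
If (1.5) held, averaging in $s$ would give $|u|\le CM$ almost everywhere on $\mathbb R^n\times(-\frac14,0)$. This contradicts $M\in L^{\tilde q}_{\rm loc}$.

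(2) Hypothesis (H1) follows from Poincaré's inequality, and (H2) is classical. Let $R_k=\int_0^\infty e^{-k^2t}U(t,0)\,dt$, and let $R_k^N$ be the corresponding Neumann resolvent. Let $h_k$ solve $\Delta h_k=k^2h_k$ with outward normal derivative $1$. The weak formulation gives
$$(R_k^Nf,g)-(R_kf,g)=\frac{(h_k,f)(h_k,g)}{1+\int_{\partial\Omega}h_k}. \tag{7.1}$$
The function $h_k$ is a positive multiple of $\int_{S^{n-1}}e^{kx\cdot e}\,de$. Hence $h_k(x)=e^{-k\delta(x)+o(k)}$ uniformly on $\overline\Omega$ as $k\to\infty$.

Let $f,g$ be the indicators of two balls compactly contained in $\{x\in\Omega:\delta(x)<\eta\}$, at distance at least $1$ from each other. Then the right side of (7.1) is at least $e^{-2\eta k-o(k)}$.

Suppose the Euclidean bound held. Apply it to $U(s+\tau,s)=U(\tau,0)$, average over $s\in(0,1)$, and use Cauchy–Schwarz. This gives $|(U(\tau,0)f,g)|\le C\tau^{-n/2}e^{-\kappa/\tau}$ for $\tau\le1$. Since $U$ is contractive, $|(R_kf,g)|\le Ce^{-ck}$, where $c>0$ is independent of $\eta$. The Neumann resolvent satisfies a bound of the same form, by (5.2). For small $\eta$ and large $k$, this contradicts (7.1). ∎
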